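\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{On the convergence time of the stochastic Magnus expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the probability that the Magnus expansion of a linear It\^o system with progressively measurable coefficients stops converging. Suppose that the cumulative norm of the drift is at most $b$ and the cumulative variance of the noise is at most $v$. We show that this probability is at most the standard Gaussian tail at $(\pi-b)/\sqrt v$, multiplied by $Cd(1+\log d)^{28}$, where $d$ is the dimension and $C$ is an absolute constant. Explicit examples show that the estimate is optimal up to the constant and the logarithmic factor. For bounded coefficients it replaces the bound $Ct$ of Kamm, Pagliarani and Pascucci by one of the exact order $\sqrt t\,e^{-\pi^2/(2\sigma^2t)}$. Without noise it reduces to the criterion of Moan and Niesen.
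\end{abstract}

\section{Introduction}

The Magnus expansion (ME) expresses the solution of a linear differential equation as the exponential of a series of iterated integrals of commutators \cite{Magnus}. Kamm, Pagliarani and Pascucci \cite{KPP} constructed it for It\^o equations with progressively measurable coefficients and showed that it converges up to a positive stopping time. This paper determines how likely that time is to be small.

Let $W$ be a standard Brownian motion in $\R^q$, on a filtered probability space satisfying the usual conditions. We study the equation
\begin{equation}\label{sde}
dX_t=B_tX_t\,dt+A_{j,t}X_t\,dW^j_t,\qquad X_0=I,
\end{equation}
where $A_1,\dots,A_q,B$ are progressively measurable real $d\times d$ matrices. Terms containing $dW^j$ are summed over $j$, and $\|\cdot\|$ is the spectral norm.

When all $A_j$ vanish, the ME converges at time $t$ as soon as
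\begin{equation}\label{MN}
\int_0^t\|B_s\|\,ds<\pi,
\end{equation}
and $\pi$ cannot be increased \cite{MN,Casas}. For bounded coefficients on $[0,T]$, Theorem 1.1 of \cite{KPP} provides a stopping time $\tau>0$ before which the ME converges to a real logarithm of $X$, with
\begin{equation}\label{old}
P(\tau\le t)\le Ct,\qquad t\in[0,T].
\end{equation}
The constant there depends on $d$, $T$ and the bounds on the coefficients. We prove one estimate which contains \eqref{MN} and gives the correct order in \eqref{old}.

\subsection{Description of the main results}

We measure the coefficients by
\[
b_t=\int_0^t\|B_s\|\,ds,\qquad v_t=\int_0^t\nu_s\,ds,\qquad
\nu=\max\Big\{\Big\|\sum_jA_j^*A_j\Big\|,\ \Big\|\sum_jA_jA_j^*\Big\|\Big\}.
\]
In particular $\nu=\|A_1\|^2$ if $q=1$. Our only assumption is that $b_t$ and $v_t$ are almost surely finite for each $t$. The terms $Y^{(n)}$ of the ME are those of \cite{KPP} and are recalled in Section \ref{sec:formal}. We write $\Psi(x)=(2\pi)^{-1/2}\int_x^\infty e^{-y^2/2}dy$.

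\begin{theorem}\label{main}
There is a stopping time $\tau$, with values in $(0,\infty]$, such that:
\begin{itemize}
\item[(i)] almost surely, $X_t=e^{Y_t}$ for all $t<\tau$, with $Y_t$ real;
\item[(ii)] almost surely, $Y_t=\sum_{n\ge1}Y^{(n)}_t$ for all $t<\tau$, and the series converges absolutely;
\item[(iii)] for all $b\ge0$ and $v>0$,
\begin{equation}\label{new}
P\big(\tau<\infty,\ b_\tau\le b,\ v_\tau\le v\big)\le C_d\,\Psi\Big(\frac{\pi-b}{\sqrt v}\Big),\qquad C_d=C\,d\,(1+\log d)^{28},
\end{equation}
where $C$ is an absolute constant.
\end{itemize}
\end{theorem}

If $A_j\equiv0$, letting $v\to0$ recovers criterion \eqref{MN}. If $\nu\le\sigma^2$ and $\|B\|\le\beta_0$, then \eqref{new} and the elementary bound \eqref{gauss} below give
\begin{equation}\label{bounded}
P(\tau\le t)\le C_d\,e^{\pi\beta_0/\sigma^2}\,\sigma\sqrt t\,\exp\Big(-\frac{\pi^2}{2\sigma^2t}\Big),\qquad t>0.
\end{equation}
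The next theorem gives lower bounds. They concern the series itself, so they apply to every stopping time satisfying (ii).

\begin{theorem}\label{lower}
\begin{itemize}
\item[(a)] Let $d=2$, $q=1$, $\sigma,\beta_0>0$, and
$A_1=\left(\begin{smallmatrix}\sigma&0\\0&-\sigma\end{smallmatrix}\right)$,
$B=\left(\begin{smallmatrix}0&\beta_0\\0&0\end{smallmatrix}\right)$.
For each $t>0$, the series $\sum_nY^{(n)}_t$ diverges with probability exactly $2\Psi(\pi/(\sigma\sqrt t))$.
\item[(b)] Let $d\ge2$, $0\le b<\pi$ and $v>0$. There are bounded deterministic coefficients, with $q=\lfloor d/2\rfloor$, $b_2=b$ and $v_2=v$, for which $\sum_nY^{(n)}_2$ diverges with probability at least
\[
\frac1{12}\min\Big\{1,\ d\,\Psi\Big(\frac{\pi-b}{\sqrt v}\Big)\Big\}.
\]
\end{itemize}
\end{theorem}

By (a), both the exponent and the factor $\sqrt t$ in \eqref{bounded} are optimal, already for constant coefficients. By (b), in each dimension $d\ge2$ the bound \eqref{new} is optimal up to a constant for all $b$ and $v$, and the power of $d$ cannot be lowered. For instance, let $B=0$ and $\nu\le1$. As $d\to\infty$, the ME converges up to time $(1-\eta)\pi^2/(2\log d)$ with probability tending to one, for every $\eta>0$. By (b) and a change of time, this fails with $1+\eta$ in place of $1-\eta$.

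One gap remains: we do not know whether \eqref{new} holds with $C_d=Cd$. We have not tried to optimize the exponent $28$ or the constant $C$.

Parts (i) and (ii) follow from the choice of $\tau$. We multiply the noise and the drift by complex numbers of modulus at most one, and let $\tau$ be the first time at which one of the resulting solutions has a negative eigenvalue. Moment estimates alone would give a bound $e^{-c/t}$ with an unspecified $c$. To reach (iii) we use two finer estimates.

The first follows a matrix-valued angle for fixed values of the parameters. It is linear in $d$ and has the right exponent, but loses a power of $v$. The second builds a scalar process which must come close to $\pi$ before a negative eigenvalue can appear. One such process serves a whole set of parameters, so no power of $v$ is lost. The second estimate applies when $(\pi-b)/v$ exceeds a power of $\log d$. In the opposite case, the loss in the first estimate is itself only a power of $\log d$.

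\subsection{Review of the literature and comparison}

Criterion \eqref{MN} is due to Moan and Niesen \cite{MN} for matrices and to Casas \cite{Casas} for operators on a Hilbert space. Lakos \cite{Lakos} refines it and traces its earlier history. The reduction of convergence to the absence of negative eigenvalues comes from these works, as does the role of the angle swept by a solution. Triangular counterexamples are also classical in that setting, and Section \ref{sec:opt} uses stochastic versions of them.

For autonomous Stratonovich equations, exponential expansions go back to Ben Arous \cite{BA} and Castell \cite{Castell}. Feng and Zhang \cite{FZ} prove exponential tail estimates for the remainders of such expansions driven by Gaussian rough paths. Errors of truncated stochastic MEs are studied in \cite{LMW} and, recently, in \cite{DYZ}. These results do not identify the sharp tail of the convergence time. The closest earlier result is \eqref{old}, and we know of no later improvement of it for \eqref{sde}. The two complex parameters and the use of holomorphy are taken from \cite{KPP}.

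Several of our tools come from other areas. The variance $\nu$, the Hermitian dilation and the trace exponential are standard in matrix concentration \cite{Tropp}. The angle in the first estimate is a matrix Pr\"ufer angle \cite{Atkinson}. The second estimate uses the principle that a pathwise regret inequality reduces a martingale tail bound to a scalar one; see Rakhlin and Sridharan \cite{RS} and, for matrices, Foster, Rakhlin and Sridharan \cite{FRS}. Here the principle is applied to a form derived from the action of the harmonic oscillator, after a Fourier expansion in the parameters.

\medskip
Section \ref{sec:ME} contains the proof of Theorem \ref{main}: tools are collected in Section \ref{sec:prel}, the expansion and $\tau$ are defined in Section \ref{sec:formal}, and the estimates are proved in Section \ref{sec:conv}. Section \ref{sec:opt} proves Theorem \ref{lower}.

\section{The It\^o ME and its convergence time}\label{sec:ME}

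\subsection{Preliminaries}\label{sec:prel}

The letters $C,c$ denote positive absolute constants that may change from line to line. We write $\ip xy=x^*y$, and inequalities between Hermitian matrices are meant as quadratic forms. Set
\[
\dil(R)=\begin{pmatrix}0&R\\R^*&0\end{pmatrix},\qquad \A_j=\dil(A_j).
\]
Then $\|\sum_j\A_j^2\|=\nu$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\sum_j|\A_j\psi|^2\le\nu|\psi|^2,\qquad \Big\|\sum_j\A_jR\A_j\Big\|\le\nu\|R\|,\qquad \Big\|\sum_jA_j^2\Big\|\le\nu.
\end{equation}

Let $dH=V_j\,dW^j+D\,dt$ be a Hermitian It\^o process, with eigenvalues $h_k$ and orthonormal eigenvectors $\mathbf e_k$, and let $f$ be smooth. We use It\^o's formula together with the Daleckii--Krein formula \cite[Section V.3]{Bhatia}. The martingale part of $d\tr f(H)$ is $\tr(f'(H)V_j)\,dW^j$, and its drift is
\begin{equation}\label{DK}
\tr(f'(H)D)+\frac12\sum_{j,k,l}\frac{f'(h_k)-f'(h_l)}{h_k-h_l}\,|\ip{\mathbf e_k}{V_j\mathbf e_l}|^2.
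\end{equation}
Here and below, singular quotients are understood as limits. For $f(h)=e^{\beta h}$ the last term is at most $\frac{\beta^2}2\sum_j\tr(e^{\beta H}V_j^2)$, since the logarithmic mean is at most the arithmetic mean.

For $\zeta=(\eps,\delta)\in\C^2$, let $X^\zeta$ solve \eqref{sde} with coefficients $\eps A_j$ and $\delta B$. Let $\D=\{|\eps|\le1,\,|\delta|\le1\}$ and $\T=\{|\eps|=|\delta|=1\}$.

\begin{lemma}\label{entire}
There is a version of $X^\zeta_t$ which is almost surely continuous in $(t,\zeta)$, entire in $\zeta$, and invertible.
\end{lemma}

\begin{proof}
By stopping, we may assume $b_\infty+v_\infty\le u_0$ for a constant $u_0$. Put $X^{(0)}=I$ and $X^{(n+1)}_t=\int_0^t(\eps A_j\,dW^j+\delta B\,ds)X^{(n)}$. Each $X^{(n)}$ is a homogeneous polynomial of degree $n$ in $\zeta$.

For $\zeta\in\T$, let $f_n(u)$ be the expected supremum of the squared Frobenius norm of $X_t^{(n)}$ over $\{t:b_t+v_t\le u\}$. The inequalities of Doob and Cauchy--Schwarz give $f_{n+1}(u)\le(8+2u_0)\int_0^uf_n$. Hence $f_n(u_0)\le d(8u_0+2u_0^2)^n/n!$. Averaging over $\T$ gives the same bound for each coefficient of $X^{(n)}$. Thus $\sum_nX^{(n)}$ converges almost surely, uniformly in $t$ and locally uniformly in $\zeta$, and its sum solves the equation. Invertibility follows from Liouville's formula
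\[
\det X_t^\zeta=\exp\int_0^t\Big(\eps\tr A_j\,dW^j+\Big(\delta\tr B-\frac{\eps^2}2\sum_j\tr A_j^2\Big)ds\Big),
\]
which holds for all $\zeta$ simultaneously by continuity.
\end{proof}

Integrating the inequality $-y^2/2\le\kappa^2/2-\kappa y$ gives
\begin{equation}\label{gauss}
\Psi(x)\le\frac{e^{\kappa^2/2-\kappa x}}{\kappa\sqrt{2\pi}},\qquad x\in\R,\ \kappa>0.
\end{equation}

\begin{lemma}\label{scalar}
Let $S$ be a continuous local martingale with $S_0=0$ and $\langle S\rangle_\infty\le v$. For $\lambda>0$, $0<\gamma<1$ and $u\in\R$,
\[
P\Big(S_t+\frac{\gamma\lambda}2\big(v-\langle S\rangle_t\big)\ge u\ \text{ for some }t\Big)\le\frac{e^{\lambda^2v/2-\lambda u}}{(1-\gamma)\lambda\sqrt v}.
\]
\end{lemma}

\begin{proof}
Put $g=\gamma\lambda$ and write $S$ as a time-changed Brownian motion. By the law of the maximum of a Brownian motion with drift $-g/2$ on $[0,v]$, the probability is at most
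\[
\Psi(u/\sqrt v)+e^{-g(u-gv/2)}\,\Psi\big((u-gv)/\sqrt v\big).
\]
For $u\le gv/2$ this expression is at least one, so the bound holds for all $u$. Apply \eqref{gauss} to the two terms, with $\kappa=\lambda\sqrt v$ and $\kappa=(\lambda-g)\sqrt v$ respectively. In both cases the resulting exponent is $\lambda^2v/2-\lambda u$.
\end{proof}

\subsection{Formal expansion and stopping time}\label{sec:formal}

Since $X_t^0=I$, the function $\log X^\zeta_t$ has a Taylor series at the origin for every $t$:
\begin{equation}\label{taylor}
\log X_t^\zeta=\sum_{k+l\ge1}Y^{(k,l)}_t\eps^k\delta^l,\qquad Y^{(n)}_t:=\sum_{k+l=n}Y_t^{(k,l)}.
\end{equation}
These are the terms of \cite[Section 2.2]{KPP}, at all times. Indeed, modulo monomials of degree greater than $n$, the maps $\exp$ and $\log$ are mutually inverse polynomials. So $Y=\log X^\zeta$ is an It\^o process in a finite-dimensional algebra, say $dY=\mu\,dt+\sigma^jdW^j$. It\^o's formula gives
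\[
\eps A_j=\mathcal L_Y(\sigma^j),\qquad \delta B=\mathcal L_Y(\mu)+\frac12\sum_j\mathcal Q_Y(\sigma^j,\sigma^j),
\]
where $\mathcal L_Y(\cdot)e^Y$ and $\mathcal Q_Y(\cdot,\cdot)e^Y$ are the first two differentials of $\exp$. As $Y$ has no constant term, $\mathcal L_Y$ is the identity plus a nilpotent map. Inverting it and matching coefficients is precisely how the terms are defined in \cite{KPP}.

We set
\begin{equation}\label{tau}
\tau=\inf\big\{t\ge0:\ X_t^\zeta\text{ has an eigenvalue in }(-\infty,0]\text{ for some }\zeta\in\D\big\}.
\end{equation}
This is the hitting time of a closed set by a continuous adapted process with values in $C(\D;\C^{d\times d})$. It is therefore a stopping time, and it is strictly positive.

\begin{lemma}\label{torus}
If $\tau<\infty$, then $X^\zeta_\tau+\mu$ is singular for some $\zeta\in\T$ and $\mu>0$.
\end{lemma}

\begin{proof}
Such a pair exists with $\zeta\in\D$, and $\mu\ne0$ by Lemma \ref{entire}. For $t<\tau$, the maximum principle applied to $1/\det(X_t^\zeta+\mu)$ shows that $|\det(X^\zeta_t+\mu)|$ has the same minimum over $\D$ and over $\T$. Let $t\uparrow\tau$.
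\end{proof}

\subsection{Convergence analysis}\label{sec:conv}

Until the proof of Theorem \ref{main} at the end of this section, we fix $b,v$ and assume that
\begin{equation}\label{standing}
b_\infty\le b,\qquad v_\infty\le v,\qquad 0<v\le1,\qquad r:=\pi-b\ge\sqrt v.
\end{equation}
We put $\lambda=r/v$, so that $\lambda\ge1$ and $\lambda v\le\pi$. Let $K=e^{60}$, and let $\vartheta$ be the first time at which
\[
\max_{\zeta\in2\D}\max\big\{\|X_t^\zeta\|,\ \|(X_t^\zeta)^{-1}\|\big\}=K.
\]
By Cauchy's estimates, for $t\le\vartheta$ the $\zeta$-derivatives of order at most four of $X^\zeta_t$ and of its inverse are bounded by $C$ on $\T$.

\begin{lemma}\label{apriori}
$P(\vartheta<\infty)\le50\,d\,e^{-10/v}$.
\end{lemma}

\begin{proof}
Fix $\zeta\in3\T$ and let $n=\lceil1/v\rceil$. Let $V$ be either $X^\zeta$ or $((X^\zeta)^{-1})^*$. By \eqref{CS}, $V$ solves an equation of the form \eqref{sde} with complex coefficients $A_j',B'$, with variance $9\nu$ and $\|B'\|\le3\|B\|+9\nu$. The matrix $G=VV^*$ satisfies
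\[
dG=(A_j'G+GA_j'^*)\,dW^j+\Big(B'G+GB'^*+\sum_jA_j'GA_j'^*\Big)dt.
\]
Work in an eigenbasis of $G$, with eigenvalues $s_k$. Put $m_{kl}=\sum_j(|(A_j')_{kl}|^2+|(A_j')_{lk}|^2)$, so that $\sum_lm_{kl}\le18\nu$. By \eqref{DK}, the drift of $\tr G^n$ is at most
\[
2n\|B'\|\tr G^n+n^2\sum_{k,l}\max(s_k,s_l)^n\,m_{kl}\le\big(2n\|B'\|+36n^2\nu\big)\tr G^n.
\]
Since $nv\le2$, the last bracket has time integral at most $110n$. Optional stopping gives $E[\tr G_\vartheta^n;\,\vartheta<\infty]\le d\,e^{110n}$.

The functions $\|(X^\zeta)^{\pm1}\|^{2n}$ are subharmonic in each variable. By the Poisson formula, their maxima on $2\D$ are at most $25$ times their means on $3\T$. Hence $K^{2n}P(\vartheta<\infty)\le50\,d\,e^{110n}$.
\end{proof}

We now prove the first of the two main estimates.

\begin{proposition}\label{first}
$P(\tau<\vartheta)\le C\,d\,\lambda^5e^{-r^2/(2v)}$.
\end{proposition}

\begin{proof}
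\underline{Step 1: a matrix angle.} Fix $\zeta\in\T$ and $\mu\in[1/K,K]$. Absorb $\eps,\delta$ into $A_j,B$; this changes neither $\nu$ nor $\|B\|$. Write $X=X^\zeta$. Until $X+\mu$ becomes singular, define
\[
Q=\sqrt\mu\,(X-I)(X+\mu)^{-1},\qquad \alpha_1=\sqrt{\mu/(1+\mu)},\qquad \alpha_2=1/\sqrt{1+\mu}.
\]
Then $(X+\mu)^{-1}=\alpha_2^2\alpha_1^{-1}(\alpha_1-\alpha_2Q)$ and $X(X+\mu)^{-1}=\alpha_2(\alpha_2+\alpha_1Q)$. It\^o's formula for the inverse gives
\[
dQ=(\alpha_1-\alpha_2Q)\Big[A_j\,dW^j+\Big(B-\sum_jA_j(\alpha_2^2+\alpha_1\alpha_2Q)A_j\Big)dt\Big](\alpha_2+\alpha_1Q).
\]

Take a singular value decomposition $Qu_k'=\kappa_ku_k$, $1\le k\le d$, and set
\[
\kappa_{-k}=-\kappa_k,\qquad \mathbf e_{\pm k}=\tfrac1{\sqrt2}(u_k,\pm u_k'),\qquad g_{\pm k}=(\alpha_1u_k,\pm\alpha_2u_k').
\]
From now on $k,l$ range over $\{\pm1,\dots,\pm d\}$, and $k\sim l$ means that they have the same sign. The $\mathbf e_k$ form an orthonormal eigenbasis of $\dil(Q)$, with eigenvalues $\kappa_k$. The $g_k$ with indices of one sign are orthonormal. Put
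\[
J(x,y)=(-y,x),\qquad \theta_k=2\arctan\kappa_k,\qquad \psi_k=e^{J\theta_k/2}g_k,
\]
and $\Gamma=\diag(\alpha_1-\alpha_2Q^*,\alpha_2+\alpha_1Q)$. Then $|\psi_k|=1$, and direct computation gives
\begin{gather*}
\Gamma\mathbf e_k=\sqrt{(1+\kappa_k^2)/2}\;\psi_k,\qquad
\sum_l\kappa_l\,Jg_l(Jg_l)^*=-2\alpha_1\alpha_2\dil(Q^*),\\
\kappa_l\big(\psi_l\psi_l^*-Jg_l(Jg_l)^*\big)=\tfrac12\sin\theta_l\,\big(g_lg_l^*-Jg_l(Jg_l)^*\big)+\sin^2\tfrac{\theta_l}2\,\big(g_l(Jg_l)^*+Jg_lg_l^*\big).
\end{gather*}
The sum over $l$ of the last line has norm at most $6$. Since $\dil(A_jQA_j)=\A_j\dil(Q^*)\A_j$, we obtain from \eqref{CS}
\begin{equation}\label{dQ}
d\dil(Q)=\Gamma^*\Big[\A_j\,dW^j+\Big(\mathcal E+\frac12\sum_{j,l}\kappa_l\A_j\psi_l\psi_l^*\A_j\Big)dt\Big]\Gamma,\qquad\|\mathcal E\|\le\|B\|+4\nu.
\end{equation}

\medskip\noindent\underline{Step 2: the drift of a trace.} Let $F(\theta)=\cosh(\beta\theta)$ with $\beta>0$. Write $F_k,F_k',F_k''$ for the values at $\theta_k$, and put $m_{kl}=\sum_j|\ip{\psi_k}{\A_j\psi_l}|^2=m_{lk}$. Apply \eqref{DK} to \eqref{dQ} with $f(\kappa)=F(2\arctan\kappa)$. The drift of $\sum_kF_k$ is
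\[
\sum_kF_k'\ip{\psi_k}{\mathcal E\psi_k}+\frac14\sum_{k,l}\Big(F_k'\kappa_l+F_l'\kappa_k+\frac{F_k'(1+\kappa_l^2)-F_l'(1+\kappa_k^2)}{\kappa_k-\kappa_l}\Big)m_{kl}.
\]
The bracket equals $(F_k'-F_l')\cot\frac{\theta_k-\theta_l}2$. As $F$ is convex and $\cot x\le1/x$ on $(0,\pi)$, the drift is at most
\begin{equation}\label{drift}
\beta(\|B\|+4\nu)\sum_kF_k+\frac12\sum_{k,l}\frac{F_k'-F_l'}{\theta_k-\theta_l}\,m_{kl}.
\end{equation}

If $k\not\sim l$, the quotient is at most $F_k'/\theta_k+F_l'/\theta_l$. Also $|\ip\chi{\psi_l}|^2\le|\ip\chi{g_l}|^2+|\ip\chi{Jg_l}|^2$ for every vector $\chi$, whence $\sum_{l\not\sim k}m_{kl}\le2\nu$. These pairs therefore contribute at most $2\nu\sum_kF_k'/\theta_k$ to \eqref{drift}.

If $k\sim l$, the quotient equals $\omega_{kl}(F_k''+F_l'')/2$, where
\[
\omega_{kl}=\frac{\tanh y}y,\qquad y=\beta|\Delta|,\qquad\Delta=\frac{\theta_l-\theta_k}2.
\]
With $\chi=e^{-J\theta_k/2}\A_j\psi_k$ we have $\ip{\A_j\psi_k}{\psi_l}=\cos\Delta\,\ip\chi{g_l}+\sin\Delta\,\ip\chi{Jg_l}$. By Cauchy--Schwarz,
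\[
\omega_{kl}|\ip{\A_j\psi_k}{\psi_l}|^2\le|\ip\chi{g_l}|^2+\frac{\omega_{kl}\sin^2\Delta}{1-\omega_{kl}}\,|\ip\chi{Jg_l}|^2.
\]
Now $\omega_{kl}/(1-\omega_{kl})\le C(y^{-2}+y^{-1})$ and $\sin^2\Delta\le\min(\Delta^2,|\Delta|)$. Hence
\[
\sum_{l\sim k}\omega_{kl}m_{kl}\le\nu\,(1+C\beta^{-2}+C\beta^{-1}).
\]
Altogether, for $0<\beta\le\lambda$, the drift is at most
\begin{equation}\label{bessel}
\sum_k\Big[\frac\nu2\Big(F_k''+\frac4{\theta_k}F_k'\Big)+\lambda\big(\|B\|+C\nu\big)F_k\Big].
\end{equation}

\medskip\noindent\underline{Step 3: conclusion.} The drift and \eqref{bessel} are both linear in $F$. So the bound also holds for
\[
F(\theta)=\frac32\int_0^1(1-u^2)\cosh(\lambda u\theta)\,du.
\]
This function has $F(0)=1$ and $F(\pi-1/\lambda)\ge c\lambda^{-2}e^{\lambda\pi}$. An integration by parts gives $F''+4F'/\theta=\lambda^2F$. Therefore $\exp(-\lambda^2v_t/2-\lambda b_t-C\lambda v_t)\sum_kF_k$ is a nonnegative local supermartingale starting at $2d$. If $\|Q\|\ge2\lambda$, some $\theta_k$ is at least $\pi-1/\lambda$. Thus
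\begin{equation}\label{fixed}
P(\|Q\|\text{ reaches }2\lambda)\le Cd\lambda^2e^{\lambda^2v/2+\lambda b-\lambda\pi}=Cd\lambda^2e^{-r^2/(2v)}.
\end{equation}

Take a net of $\T\times[1/K,K]$ with mesh $c_0/\lambda$ and $O(\lambda^3)$ points. On $\{\tau<\vartheta\}$, the pair in Lemma \ref{torus} belongs to $\T\times[1/K,K]$. At the nearest point of the net, the least singular value of $X^\zeta_\tau+\mu$ is at most $Cc_0/\lambda$. If $c_0$ is a small enough absolute constant, the corresponding $\|Q\|$ has reached $2\lambda$ by time $\tau$. Summing \eqref{fixed} over the net completes the proof.
\end{proof}

For the second estimate put $M=M_0+\log d$. Here $M_0$ is a large absolute constant, fixed after all the constants in the following proof, none of which depends on $M$.

\begin{proposition}\label{second}
If $\lambda\ge M^5$, then $P(\tau<\vartheta)\le C\,d\,M^{10}\,\dfrac{\sqrt v}r\,e^{-r^2/(2v)}$.
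\end{proposition}

\begin{proof}
To $p\in\R^3$ we associate $\zeta=(e^{ip_1},e^{ip_2})$ and $w=e^{p_3}$. By Lemma \ref{torus}, on $\{\tau<\vartheta\}$ there is $p\in[0,2\pi]^2\times[-20,20]$ such that
\begin{equation}\label{event}
w^3X^\zeta_\tau x=-x\quad\text{for some }x\ne0.
\end{equation}
Cover this box by $O(M^9)$ cubes $\mathcal W=p^0+[-M^{-3},M^{-3}]^3$ with centers in the box, and fix one of them. It suffices to prove that
\begin{equation}\label{goal}
P\big(\tau<\vartheta\text{ and \eqref{event} holds for some }p\in\mathcal W\big)\le C\,d\,M\,\frac{\sqrt v}r\,e^{-r^2/(2v)}.
\end{equation}

\medskip\noindent\underline{Step 1: a scalar process and a quadratic form.} Put $\gamma=1-1/M$ and
\begin{equation}\label{Z}
dZ=a_j\,dW^j+\Big(\|B\|+\frac{\gamma\lambda}2(\nu-|a|^2)\Big)dt,\qquad Z_0=0.
\end{equation}
The $\R^q$-valued process $a$ will be chosen in Step 4. It satisfies $|a|^2\le\nu$ and is the same for all $p\in\mathcal W$. For $k=0,1,2,3$, let $\sigma_k$ be the first time at which $Z=k\pi/3$. We call $[\sigma_{k-1},\sigma_k)$ the $k$-th stage, and set
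\[
\phi_k=Z_{t\wedge\sigma_k}-Z_{t\wedge\sigma_{k-1}},\qquad U_k=X^\zeta_{t\wedge\sigma_k}\big(X^\zeta_{t\wedge\sigma_{k-1}}\big)^{-1},\qquad k=1,2,3.
\]

For $|\phi|\le\pi/3$ and $x,\xi,y\in\C^d$, define
\begin{gather*}
h_\phi(x,\xi,y)=\frac{2\re\ip y\xi-\sin\phi\,(|y|^2+|\xi|^2)}{\cos\phi}-2\re\ip yx,\\
\eta=\frac{y-\sin\phi\,\xi}{\cos\phi},\qquad m=\frac{\xi-\sin\phi\,y}{\cos\phi}-x,\\
R_\phi(x,y)=(\cos\phi\,x+\sin\phi\,y,\ -\sin\phi\,x+\cos\phi\,y).
\end{gather*}
The differentials of $h_\phi$ in $\xi$ and in $y$ are $2\re\ip\eta\cdot$ and $2\re\ip m\cdot$. Moreover,
\begin{equation}\label{HJ}
\partial_\phi h_\phi=-|\xi|^2-|\eta|^2,\qquad(\xi,\eta)=R_\phi(x+m,y),\qquad h_0(x,x,y)=0.
\end{equation}

For $u=(x,y,y_2',y_3')\in\C^{4d}$, put $(x_k^\circ,y_k^\circ)=R_{(k-1)\pi/3}(x,y)$ and
\[
x_1=x,\quad\xi_k=U_kx_k,\quad x_{k+1}=w\xi_k;\qquad y_1=y,\quad y_k=y_k^\circ+y_k'/M\quad(k=2,3).
\]
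Let $\eta_k,m_k$ be the values of $\eta,m$ at $(\phi_k,x_k,\xi_k,y_k)$. We define a Hermitian matrix $H=H^p_t$ and a linear map $L=L^p_t:\C^{4d}\to\C^{2d}$ by
\[
\ip u{Hu}=\sum_{k=1}^3h_{\phi_k}(x_k,\xi_k,y_k),\qquad Lu=(\eta_k,\eps\xi_k)\quad\text{during stage }k.
\]
Then $H$ is continuous in $t$ and $H_0=0$. During stage $k$, the earlier terms of the sum are constant and the later ones vanish.

We work up to the first time $\varsigma$ at which one of the following occurs:
\begin{equation}\label{stop}
t=\vartheta;\qquad t=\sigma_3;\qquad\text{some }\phi_k=-\pi/3;\qquad\max_{p\in\mathcal W}\lambda_{\max}(H^p)=M^{-3}.
\end{equation}
Up to $\varsigma$, the matrices $H,L$ and their $p$-derivatives of order at most four are bounded by $C$.

\medskip\noindent\underline{Step 2: the equation for $H$.} We have
\[
\ip{Lu}{\A_jLu}=2\re\ip{\eta_k}{\eps A_j\xi_k},\qquad 2\re\ip{\eta_k}{\delta B\xi_k}\le\|B\|\,|Lu|^2.
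\]
In It\^o's formula for $h_{\phi_k}$, the second-order terms are at most $C\nu|u|^2$, by \eqref{CS} and $|a|^2\le\nu$. So \eqref{Z} and \eqref{HJ} give
\begin{equation}\label{dH}
dH\le L^*\Big[(\A_j-a_j)\,dW^j-\frac{\gamma\lambda}2(\nu-|a|^2)\,dt\Big]L+C\nu\,dt.
\end{equation}
Such an inequality means that the martingale parts are equal and the drifts are ordered.

Next we bound $L$. Changing one $y_k$ by a vector $y''$, with $x$ and the other $y_l$ fixed, changes $u$ by a vector of norm at most $2M|y''|$. Differentiating $\ip u{Hu}$ in this direction gives $|m_k|\le2M|Hu|$. Every completed stage has $\phi_l=\pi/3$. Hence the second identity in \eqref{HJ} gives, by induction over the stages up to the current one,
\[
|(x_k,y_k)-(x_k^\circ,y_k^\circ)|\le C(M^{-1}+|p_3|)|u|+CM|Hu|.
\]
Using that identity once more,
\begin{equation}\label{L}
|Lu|\le\big(1+CM^{-1}+C|p_3|\big)|u|+CM|Hu|.
\end{equation}

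To remove the last term, put
\[
T=(I-M^2H)^{-1},\qquad\widehat H=HT=M^{-2}(T-I),\qquad\widehat L=LT.
\]
Since $H\le M^{-3}$, we have $0<T\le(1-1/M)^{-1}$, $\|HT\|\le M^{-2}$ and $H\le\widehat H$. By \eqref{L},
\begin{equation}\label{Lhat}
\|\widehat L\|\le1+CM^{-1}+C|p_3|.
\end{equation}
It\^o's formula reads $d\widehat H=T\,dH\,T+M^2\,T\,dH\,T\,dH\,T$. As $\|LTL^*\|\le C$, \eqref{dH} yields
\begin{equation}\label{dHhat}
d\widehat H\le\widehat L^*\big[(\A_j-a_j)\,dW^j+\mathcal D\,dt\big]\widehat L+C\nu\,dt,
\end{equation}
where, for an absolute constant $C_1$,
\[
\mathcal D=C_1M^2\sum_j(\A_j-a_j)^2-\frac{\gamma\lambda}2(\nu-|a|^2).
\]

\medskip\noindent\underline{Step 3: one operator for the whole cube.} Parametrize $\mathcal W$ by
\[
p(s)=p^0+M^{-3}(\sin s_1,\sin s_2,\sin s_3),\qquad s\in(\R/2\pi\mathbb Z)^3.
\]
For $l\le4$, the $p$-derivatives of $\widehat L$ of order $l$ are bounded by $CM^{2l}$. The fourth $s$-derivatives of $\widehat L^{p(s)}$ are therefore bounded by $C/M$.

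Fix an odd integer $N\ge\lambda$, and let $\mathcal G$ be the grid of points $s$ with coordinates in $2\pi\mathbb Z/N$. Discrete Fourier inversion gives
\[
\widehat L^{p(s)}=\sum_n\widehat L_ne^{in\cdot s}\quad(s\in\mathcal G),\qquad n\in\mathbb Z^3,\ \max_l|n_l|<N/2.
\]
The coefficient $\widehat L_0$ is an average of matrices satisfying \eqref{Lhat}. For $n\ne0$, take fourth differences in the direction of the largest $|n_l|$ and use $|e^{2\pi in_l/N}-1|\ge4|n_l|/N$. This gives $\|\widehat L_n\|\le CM^{-1}|n|^{-4}$.

Put $\rho_0=1$ and $\rho_n=M^{-1/2}|n|^{-2}$ for $n\neq0$. On the space $\bigoplus_n\C^{4d}$ define
\[
\Phi_su=(\rho_ne^{in\cdot s}u)_n,\qquad\LL(u_n)_n=\sum_n\rho_n^{-1}\widehat L_nu_n,\qquad\Pi(u_n)_n=\big(4\log(1+|n|)\,u_n\big)_n.
\]
Then $\LL\Phi_s=\widehat L^{p(s)}$ for $s\in\mathcal G$. The series $\sum|n|^{-4}\log(1+|n|)$ converges over $\mathbb Z^3\setminus\{0\}$. Consequently, for an absolute constant $C_2$,
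\begin{equation}\label{lift}
\begin{gathered}
\|\LL\|^2\le\sum_n\rho_n^{-2}\|\widehat L_n\|^2\le\ell:=1+C_2(M^{-1}+|p_3^0|),\\
\|\Phi_s\|^2\le1+C/M,\qquad\Phi_s^*\Pi\Phi_s\le C,\qquad\tr e^{-\Pi}\le Cd.
\end{gathered}
\end{equation}

\medskip\noindent\underline{Step 4: the choice of $a$.} Let $\beta=\lambda(1-2/M)/\ell$. We couple \eqref{Z} with
\begin{equation}\label{feedback}
\begin{gathered}
d\HH=\LL^*\big[(\A_j-a_j)\,dW^j+\mathcal D\,dt\big]\LL,\qquad\HH_0=-\Pi/\beta,\\
a_j=\frac{\tr(\Sigma\A_j)}{\tr\Sigma},\qquad\Sigma=\LL e^{\beta\HH}\LL^*.
\end{gathered}
\end{equation}
Here $\Sigma\ge0$, and $\tr\Sigma>0$ because $L\ne0$. By construction,
\begin{equation}\label{center}
\tr\big(\Sigma(\A_j-a_j)\big)=0,\qquad0\le\sum_j\tr\big(\Sigma(\A_j-a_j)^2\big)\le(\nu-|a|^2)\tr\Sigma.
\end{equation}
In particular $|a|^2\le\nu$, as required.

The system is well posed up to $\varsigma$. To see this, add to the unknowns the finitely many matrices $X^\zeta$ attached to $\mathcal G$. On each stage we obtain a finite-dimensional equation whose coefficients are smooth on the open set where $|\phi_k|<\pi/2$ and $H^{p(s)}<M^{-2}$ for all $s\in\mathcal G$. It is driven by continuous semimartingales: $\int A_jdW^j$ and its brackets, $\int B\,dt$, $b_t$ and $v_t$. Such an equation has a unique solution until it leaves every compact subset of its domain \cite[Chapter V]{Protter}. Before $\varsigma$, the diffusion coefficients of $\HH$ are bounded by a multiple of $\sqrt\nu$ and its drift by a multiple of $\nu$, so no explosion occurs.

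By \eqref{center}, the martingale part of $\tr e^{\beta\HH}$ vanishes. By \eqref{DK}, \eqref{lift} and \eqref{center}, its drift is at most
\[
\beta(\nu-|a|^2)\tr\Sigma\,\Big(C_1M^2-\frac{\gamma\lambda}2+\frac{\beta\ell}2\Big)=\beta(\nu-|a|^2)\tr\Sigma\,\Big(C_1M^2-\frac\lambda{2M}\Big)\le0.
\]
Thus $\tr e^{\beta\HH}$ is nonincreasing along almost every path, and $\HH\le\beta^{-1}\log(Cd)$. Comparing \eqref{dHhat} with \eqref{feedback}, we find for $s\in\mathcal G$
\[
H^{p(s)}\le\widehat H^{p(s)}\le\Phi_s^*(\HH-\HH_0)\Phi_s+Cv\le\beta^{-1}\big((1+C/M)\log(Cd)+C\big)+Cv.
\]
Recall that $\log d\le M$, $v\le\pi/\lambda$ and $N\ge\lambda$, and that $H^p$ is Lipschitz in $p$. It follows that, for all $p\in\mathcal W$ and $t\le\varsigma$,
\begin{equation}\label{pathwise}
H^p_t\le(1+C|p_3|)\,\frac\Lambda\lambda,\qquad\Lambda=\log d+C.
\end{equation}

The right side is at most $CM/\lambda\le CM^{-4}$, so the last alternative in \eqref{stop} never occurs. Now test \eqref{pathwise} on the vector with $x=0$, $|y_k|=1$ and $y_l=0$ for $l\ne k$. Its norm is at most $2M$, so $-\tan\phi_k\le CM^{-2}$. This excludes the third alternative. Hence $\varsigma=\vartheta\wedge\sigma_3$.

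\medskip\noindent\underline{Step 5: a negative eigenvalue forces $Z$ close to $\pi$.} We claim that, on the event in \eqref{goal},
\begin{equation}\label{claim}
Z_{\tau\wedge\sigma_3}\ge\pi-\frac{\log d+C}\lambda.
\end{equation}
We may assume $\tau<\sigma_3$. Work at time $\tau$, with $p$ and $x$ as in \eqref{event}, and put
\[
\rho=\pi-Z_\tau=\sum_k(\pi/3-\phi_k)\ge0.
\]
Since $U_3U_2U_1=X^\zeta_\tau$, we have $x_4=-x_1$. Normalize $x$ so that $\sum_{k=1}^3|x_k|^2=3/2$. As $U_k^{\pm1}$ and $w^{\pm1}$ are bounded, $c\le|\xi_k|\le C$. Choose $u$ so that
\[
y_k=(2\xi_k-x_k)/\sqrt3,\qquad k=1,2,3,
\]
which makes $m$ vanish at $\phi=\pi/3$. Put $\varkappa=|p_3|+|x_1-x_2+x_3|$. Substituting $\xi_k=x_{k+1}/w$, we get
\begin{align*}
\sum_kh_{\pi/3}(x_k,\xi_k,y_k)&=\frac1{\sqrt3}\sum_k\big(|x_k|^2+|\xi_k|^2-4\re\ip{x_k}{\xi_k}\big)\\
&=\frac1{\sqrt3}\Big(\frac32\big(1-w^{-1}\big)^2+\frac2w|x_1-x_2+x_3|^2\Big)\ge c\varkappa^2.
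\end{align*}
By \eqref{HJ}, therefore,
\begin{equation}\label{test}
\ip u{Hu}\ge c\varkappa^2+\mathcal I,\qquad\mathcal I=\sum_k\int_{\phi_k}^{\pi/3}\big(|\xi_k|^2+|\eta(\phi,\xi_k,y_k)|^2\big)\,d\phi\ge c\rho.
\end{equation}

If $\varkappa=0$, then $x_3=x_2-x_1$ and $\xi_k=x_{k+1}$. In that case one checks directly that $(x_k,y_k)=(x_k^\circ,y_k^\circ)$ and $|x|^2+|y|^2=\frac23\sum_k|x_k|^2=1$. In general $x_3=x_2-x_1+O(\varkappa)$ and $\xi_k=x_{k+1}+O(\varkappa)$, so these identities hold up to $O(\varkappa)$. In particular $|y_k'|\le CM\varkappa$. At $\phi=\pi/3$, the integrand in \eqref{test} equals $|x_k|^2+|y_k|^2$, by \eqref{HJ}. Hence
\begin{equation}\label{near}
|u|^2\le1+C\varkappa+CM^2\varkappa^2,\qquad\mathcal I\ge\rho\,(1-C\varkappa-C\rho).
\end{equation}

Combining \eqref{pathwise}, \eqref{test} and \eqref{near} gives first $\varkappa^2+\rho\le CM^{-4}(1+M^2\varkappa^2)$. For $M_0$ large this implies $\varkappa\le CM^{-2}$ and $\rho\le CM^{-4}$. The same three inequalities then give
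\[
\rho\,(1-CM^{-2})\le(1+CM^{-2})\,\Lambda/\lambda.
\]
Since $\Lambda\le CM$, this proves \eqref{claim}.

\medskip\noindent\underline{Step 6: conclusion.} Let $S_t=\int_0^{t\wedge\varsigma}a_j\,dW^j$. By \eqref{Z}, $Z_t\le b+S_t+\frac{\gamma\lambda}2(v-\langle S\rangle_t)$ for $t\le\varsigma$. By \eqref{claim} and Lemma \ref{scalar}, applied at the level $r-(\log d+C)/\lambda$, the probability in \eqref{goal} is at most
\[
\frac M{\lambda\sqrt v}\,Cd\,e^{\lambda^2v/2-\lambda r}=C\,d\,M\,\frac{\sqrt v}r\,e^{-r^2/(2v)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau$ be given by \eqref{tau}.

\medskip\noindent\underline{Parts (i) and (ii).} If $t<\tau$, the spectrum of $X_t^\zeta$ avoids $(-\infty,0]$ for $\zeta$ in a neighborhood of $\D$. The principal logarithm is holomorphic there and is real at $\zeta=(1,1)$. Its Taylor series \eqref{taylor} therefore converges absolutely at that point.

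\medskip\noindent\underline{Part (iii).} Set the coefficients to zero after $\inf\{t:b_t>b\text{ or }v_t>v\}$. This does not change $\tau$ on the event in \eqref{new}. So it suffices to bound $P(\tau<\infty)$ when $b_\infty\le b$ and $v_\infty\le v$.

Put $x=(\pi-b)/\sqrt v$. If $v>1$ or $x<1$, then $\Psi(x)\ge\Psi(\pi)$ and there is nothing to prove. We may thus assume \eqref{standing}. Then $x^{-1}e^{-x^2/2}\le C\Psi(x)$. Since $x\le\pi/\sqrt v$ and $\pi^2/2<10$, Lemma \ref{apriori} gives $P(\vartheta<\infty)\le Cd\,\Psi(x)$.

If $\lambda\ge M^5$, Proposition \ref{second} gives $P(\tau<\vartheta)\le CdM^{10}\Psi(x)$. If $\lambda<M^5$, Proposition \ref{first} and $x=\sqrt{r\lambda}\le\sqrt{\pi\lambda}$ give
\[
P(\tau<\vartheta)\le Cd\lambda^{11/2}\Psi(x)\le CdM^{28}\Psi(x).
\]
Finally, $P(\tau<\infty)\le P(\vartheta<\infty)+P(\tau<\vartheta)$ and $M\le C(1+\log d)$.
\end{proof}

\section{Examples and optimality}\label{sec:opt}

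We now prove Theorem \ref{lower}. By \eqref{taylor}, $Y_t^{(n)}$ is the coefficient of $z^n$ in $\log X_t^{(z,z)}$. Both examples lead to matrices of the form
\begin{equation}\label{tri}
e^{-z^2s/2}\begin{pmatrix}e^{z\xi}&g(z)\\0&e^{-z\xi}\end{pmatrix},
\end{equation}
with $s,\xi$ real, $\xi\ne0$, and $g$ entire with $g(0)=0$. Near $z=0$ the logarithm of \eqref{tri} is
\[
\begin{pmatrix}z\xi-z^2s/2&\ g(z)\,z\xi/\sinh(z\xi)\\0&-z\xi-z^2s/2\end{pmatrix}.
\]
If $g(i\pi/\xi)\ne0$, its radius of convergence is exactly $\pi/|\xi|$. The ME then converges if $|\xi|<\pi$ and diverges if $|\xi|>\pi$.

\subsection{Example: constant coefficients}

Take the coefficients of Theorem \ref{lower}(a). Variation of constants shows that $X_t^{(z,z)}$ has the form \eqref{tri}, with
\[
s=\sigma^2t,\qquad\xi=\sigma W_t,\qquad g(z)=z\beta_0e^{z\xi}\int_0^te^{-2z\sigma W_u}\,du.
\]
Write $W_u=uW_t/t+W^\circ_u$, where the bridge $W^\circ$ is independent of $W_t$. Then $g(i\pi/\xi)$ is a nonzero multiple of $G(1/W_t)$, where
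\[
G(y)=\int_0^te^{-2\pi iu/t}\,e^{-2\pi iyW_u^\circ}\,du.
\]
The function $G$ is entire and depends only on the bridge. Almost surely $G'(0)\ne0$, because $\int_0^t\cos(2\pi u/t)W_u^\circ\,du$ is Gaussian with positive variance. So $G$ has countably many zeros, and by independence $G(1/W_t)\ne0$ almost surely. Up to a null set, the ME thus diverges at time $t$ exactly when $\sigma|W_t|>\pi$. This proves (a).

\subsection{Example: independent triangular blocks}

Let $q=\lfloor d/2\rfloor$. Choose $0<v'<v$ so close to $v$ that
\[
\pi_0:=\Psi\big((\pi-b)/\sqrt{v'}\big)\ge\tfrac12\Psi\big((\pi-b)/\sqrt v\big).
\]
We use $q$ diagonal blocks of size two, with a zero last row and column if $d$ is odd. The matrix $A_j$ vanishes outside the $j$-th block. On that block we take
\[
A_j=\sqrt{v'}\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad B=b\begin{pmatrix}1&0\\0&-1\end{pmatrix}\qquad\text{for }0\le t\le1,
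\]
and
\[
A_j=\sqrt{v-v'}\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad B=0\qquad\text{for }t>1.
\]
Then $b_2=b$ and $v_2=v$. The $j$-th block of $X_2^{(z,z)}$ has the form \eqref{tri}, with
\[
s=v',\qquad\xi=b+\sqrt{v'}\,W_1^j,\qquad g(z)=z\sqrt{v-v'}\,(W_2^j-W_1^j)\,e^{-z\xi}.
\]
Almost surely $g$ has no zero other than $0$. Each block therefore diverges with probability at least $\pi_0$, independently of the others. Since $q\ge d/3$, the ME diverges with probability at least
\[
1-(1-\pi_0)^q\ge\frac12\min\{1,q\pi_0\}\ge\frac1{12}\min\Big\{1,\ d\,\Psi\Big(\frac{\pi-b}{\sqrt v}\Big)\Big\}.
\]
This proves (b).

\begin{thebibliography}{99}\small
\bibitem{Atkinson} F.~V. Atkinson, \emph{Discrete and Continuous Boundary Problems}, Academic Press, 1964.
\bibitem{BA} G. Ben Arous, Flots et s\'eries de Taylor stochastiques, \emph{Probab. Theory Related Fields} 81 (1989), 29--77.
\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis}, Springer, 1997.
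\bibitem{Casas} F. Casas, Sufficient conditions for the convergence of the Magnus expansion, \emph{J. Phys. A} 40 (2007), 15001--15017.
\bibitem{Castell} F. Castell, Asymptotic expansion of stochastic flows, \emph{Probab. Theory Related Fields} 96 (1993), 225--239.
\bibitem{DYZ} H. Ding, S.~S.-T. Yau and Z. Zhang, A Lie-algebraic approach to non-Markovian quantum dynamics, arXiv:2607.13865.
\bibitem{FZ} Q. Feng and X. Zhang, Taylor expansions and Castell estimates for solutions of stochastic differential equations driven by rough paths, arXiv:1209.4624.
\bibitem{FRS} D.~J. Foster, A. Rakhlin and K. Sridharan, Online learning: sufficient statistics and the Burkholder method, arXiv:1803.07617.
\bibitem{KPP} K. Kamm, S. Pagliarani and A. Pascucci, On the stochastic Magnus expansion and its application to SPDEs, \emph{J. Sci. Comput.} 89 (2021); arXiv:2001.01098.
\bibitem{Lakos} G. Lakos, Convergence estimates for the Magnus expansion II. $C^*$-algebras, arXiv:1910.03328.
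\bibitem{LMW} G. Lord, S.~J.~A. Malham and A. Wiese, Efficient strong integrators for linear stochastic systems, arXiv:0708.2850.
\bibitem{Magnus} W. Magnus, On the exponential solution of differential equations for a linear operator, \emph{Comm. Pure Appl. Math.} 7 (1954), 649--673.
\bibitem{MN} P.~C. Moan and J. Niesen, Convergence of the Magnus series, \emph{Found. Comput. Math.} 8 (2008), 291--301.
\bibitem{Protter} P.~E. Protter, \emph{Stochastic Integration and Differential Equations}, 2nd ed., Springer, 2004.
\bibitem{RS} A. Rakhlin and K. Sridharan, On equivalence of martingale tail bounds and deterministic regret inequalities, arXiv:1510.03925.
\bibitem{Tropp} J.~A. Tropp, Freedman's inequality for matrix martingales, \emph{Electron. Commun. Probab.} 16 (2011), 262--270.
\end{thebibliography}

\end{document}
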